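\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\title{A short proof of the weighted Minkowski theorem for pseudo-cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\Sn}{{\mathbb S}^{n-1}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\D}{{\rm d}}
\newcommand{\vv}{{\mathfrak v}}
\newcommand{\ST}{S_{n-1}^{\Theta}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}
\maketitle

\begin{abstract}
Let $C\subset\R^n$ be a pointed closed convex cone with interior points, carrying a positive continuous weight that is homogeneous of degree $-q$. Schneider's weighted Minkowski theorem states, for $n-1<q<n$, that $C$-pseudo-cones have finite weighted surface area measures and that every nonzero finite Borel measure on the admissible normal directions arises in this way. We give a short elementary proof, valid for all $q>n-1$. Finitely many hyperplanes are pushed into a translate of $C$ until the faces they cut out have the prescribed weighted areas, and one passage to the limit then yields the general case. No covolume and no variational formula are needed.
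\end{abstract}

\section{Introduction}\label{sec1}

Let $C\subset\R^n$, $n\ge2$, be a pointed closed convex cone with interior points. A {\em $C$-pseudo-cone} is a nonempty closed convex set $K$ with recession cone $C$ that avoids the origin $o$ and satisfies $\lambda K\subseteq K$ for $\lambda\ge1$. For a nonempty closed convex set $K$, these conditions amount to
$$ o\notin K\subset C\qquad\mbox{and}\qquad K+C\subseteq K. $$
The outer normal vectors of $K$ lie in the dual cone $C^\circ=\{u:\langle u,y\rangle\le0\mbox{ for all }y\in C\}$. We write
$$ \Omega=\Omega_{C^\circ}:=\Sn\cap{\rm int}\,C^\circ. $$
For $\omega\subseteq\Omega$, let $\nu_K^{-1}(\omega)$ be the set of points of $\partial K$ at which the outer unit normal vector is unique and belongs to $\omega$. The following notion is due to Schneider \cite{Sch24}.

\begin{definition}\label{D1}
A weight of degree $-q$ is a continuous function $\Theta:C\setminus\{o\}\to(0,\infty)$ with $\Theta(\lambda y)=\lambda^{-q}\Theta(y)$ for $\lambda>0$. The $\Theta$-weighted surface area measure of a $C$-pseudo-cone $K$ is given by
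$$ \ST(K,\omega):=\int_{\nu_K^{-1}(\omega)}\Theta\,\D\Ha^{n-1} $$
for Borel sets $\omega\subseteq\Omega$, where $\Ha^{n-1}$ is the $(n-1)$-dimensional Hausdorff measure.
\end{definition}

For $n-1<q<n$, the theorem below is the main result of \cite{Sch24}.

\begin{theorem}\label{T1}
Let $\Theta$ be a weight of degree $-q$, where $q>n-1$. Then every $C$-pseudo-cone has a finite $\Theta$-weighted surface area measure. Conversely, every finite Borel measure $\varphi$ on $\Omega$ is of the form $\varphi=\ST(K,\cdot)$ with a $C$-pseudo-cone $K$.
\end{theorem}

The argument in \cite{Sch24} is variational. It introduces a weighted covolume, whose finiteness requires $q<n$, and differentiates it along families of Wulff shapes by the method of Huang, Lutwak, Yang and Zhang \cite{HLYZ16}. A constrained extremum problem then settles the case of compact support, and an exhaustion of $\Omega$ follows. Schneider later pointed out that an estimate used in the exhaustion does not apply to weighted measures \cite[Remark in Sect.~5]{Sch25}, and in that paper he quotes the existence result for compactly supported measures only. Theorem \ref{T1} has no restriction on the support. For $0\le q<n-1$, existence was shown by Wang, Xu, Zhou and Zhu \cite{WXZZ24}, extending the unweighted case in \cite{Sch21}. Related problems for pseudo-cones are treated in \cite{Sch25,Sch26}, again by variation of Wulff shapes.

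Our proof rests on a monotonicity that holds for any weight: when one face of a convex set is pushed inward, the other faces shrink within their own hyperplanes. One can therefore push each face until it has the required weighted area. This is the classical extremal method of Pogorelov; see \cite[Chap.~7]{Ale05}, \cite{Pog64}, and its use by Oliker and Prussner \cite{OP88}. Approximation by discrete measures is equally classical for Minkowski's problem \cite[Sect.~8.2]{Sch14}. So is the description of unbounded convex sets as epigraphs, which links such problems to Monge--Amp\`ere equations; see \cite{Uli23} and the introduction of \cite{Sch25}.

The extremal method cannot be started at the apex of $C$, since for $q>n-1$ the small sections near $o$ have arbitrarily large weighted area. What we add is the observation that it does work in a translate $C+\vv$, where $\vv\in{\rm int}\,C$. (Pseudo-cones in translates of $C$ are also studied in \cite{WXZZ24}, for other purposes.) If the given measure is small, which can be arranged by a dilatation, then no face ever reaches the point $2\vv$. All approximating sets thus lie between $C+2\vv$ and $C+\vv$, and the passage to the limit needs no further estimate.

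Section \ref{sec2} sets up the epigraphs, and Section \ref{sec3} derives finiteness and continuity from a single bound. Section \ref{sec4} treats discrete measures. Section \ref{sec5} completes the proof and comments on the remaining values of $q$. We use only textbook facts on convex functions and measures.

\section{Preliminaries on pseudo-cones}\label{sec2}

Fix a unit vector $\vv\in{\rm int}\,C$ and identify $\R^n$ with $\R^{n-1}\times\R$ orthogonally, so that $\vv=(o,1)$. Since $\vv\in{\rm int}\,C$ and $-\vv\notin C$, each line parallel to $\vv$ meets a $C$-pseudo-cone $K$ in a closed upward ray. Hence $K$ is the epigraph of a convex function $f_K:\R^{n-1}\to\R$. Likewise, $C$ is the epigraph of a sublinear function $g$, and we choose $R>0$ with $g(x)\le R\|x\|$ for all $x$. From $K+C\subseteq K$ we get $f_K(x+z)\le f_K(x)+g(z)$, so every $f_K$ is $R$-Lipschitz.

Let $\Pc$ be the family of closed convex sets $K$ with
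$$ C+2\vv\subseteq K\subseteq C+\vv. $$
These sets have recession cone $C$ and lie in $C\setminus\{o\}$, so they are $C$-pseudo-cones. They are the epigraphs of the convex functions $f$ with $g+1\le f\le g+2$. In $\Pc$, we write $K_j\to K$ if $f_{K_j}\to f_K$ pointwise. By the Arzel\`a--Ascoli theorem, every sequence in $\Pc$ has a subsequence converging to an element of $\Pc$.

At each of its boundary points, $C$ has an outer unit normal vector in $\partial C^\circ$. Consequently,
\begin{equation}\label{eq1}
K\subseteq C+z\quad\mbox{implies}\quad \nu_K^{-1}(\Omega)\cap\partial(C+z)=\emptyset.
\end{equation}
In particular, $\nu_K^{-1}(\Omega)\subset{\rm int}\,C$, so that Definition \ref{D1} agrees with the one in \cite{Sch24}.

\section{Weighted surface area measures}\label{sec3}

We assume that $q>n-1$. For $p\in\R^{n-1}$, put $N(p):=(p,-1)/\sqrt{1+\|p\|^2}$. Let $K$ be a $C$-pseudo-cone. The function $f_K$ is differentiable at almost every $x$, and there $N(\nabla f_K(x))$ is the unique outer unit normal vector of $K$ at $(x,f_K(x))$. Let $\psi$ be a bounded Borel function on $\Omega$, extended by zero to $\Sn$. The area formula for Lipschitz graphs gives, first for $\psi\ge0$,
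\begin{equation}\label{eq2}
\int_\Omega\psi\,\D\ST(K,\cdot)=\int_{\R^{n-1}}\psi\big(N(\nabla f_K(x))\big)\,w_K(x)\,\D x,
\end{equation}
where
$$ w_K(x):=\Theta(x,f_K(x))\sqrt{1+\|\nabla f_K(x)\|^2}. $$

\begin{lemma}\label{L1}
{\rm (a)} The measure $\ST(K,\cdot)$ is finite for each $C$-pseudo-cone $K$.

{\rm (b)} If $K_j\to K$ in $\Pc$ and $\psi$ is continuous with compact support in $\Omega$, then
$$ \int_\Omega\psi\,\D\ST(K_j,\cdot)\to\int_\Omega\psi\,\D\ST(K,\cdot). $$
\end{lemma}

\begin{proof}
Let $c$ be the maximum of $\Theta$ on $C\cap\Sn$, so that $\Theta(y)\le c\|y\|^{-q}$. If $K$ has distance at least $b>0$ from $o$, then
\begin{equation}\label{eq3}
w_K(x)\le c\sqrt{1+R^2}\,\big(\max\{b,\|x\|\}\big)^{-q}.
\end{equation}
The right side is integrable over $\R^{n-1}$, because $q>n-1$. This proves (a), and it shows that (\ref{eq2}) holds for $\psi$ of either sign.

For almost every $x$, the functions $f_K,f_{K_1},f_{K_2},\dots$ are all differentiable at $x$. For such $x$, we have
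$$ f_{K_j}(z)\ge f_{K_j}(x)+\langle\nabla f_{K_j}(x),z-x\rangle\quad\mbox{for all }z. $$
Every accumulation point of the bounded sequence $(\nabla f_{K_j}(x))$ is therefore a subgradient of $f_K$ at $x$, and thus $\nabla f_{K_j}(x)\to\nabla f_K(x)$. Since the extension of $\psi$ is continuous on $\Sn$, the integrands in (\ref{eq2}) converge almost everywhere. The bound (\ref{eq3}) holds throughout $\Pc$ with $b={\rm dist}(o,C+\vv)$, so (b) follows by dominated convergence.
\end{proof}

\section{Discrete measures}\label{sec4}

We define
$$ U:=\Big\{x\in\R^{n-1}:\|x\|<\frac1{2R}\Big\},\qquad
\varepsilon:=\int_U\,\min_{1\le s\le2}\Theta(x,g(x)+s)\,\D x>0. $$

\begin{lemma}\label{L2}
Let $\varphi=\sum_{i=1}^m a_i\delta_{u_i}$ with distinct $u_1,\dots,u_m\in\Omega$, where $a_i\ge0$ and $\sum_i a_i<\varepsilon$. Then $\varphi=\ST(K,\cdot)$ for some $K\in\Pc$.
\end{lemma}

\begin{proof}
Since $\langle u_i,\vv\rangle<0$, we can write $u_i=N(p_i)$, and $u_i\in C^\circ$ means that $\langle p_i,\cdot\rangle\le g$. For $t=(t_1,\dots,t_m)\in[1,2]^m$, the epigraph $K_t$ of
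$$ f_t(x):=\max\big\{g(x)+1,\ \langle p_1,x\rangle+t_1,\ \dots,\ \langle p_m,x\rangle+t_m\big\} $$
therefore belongs to $\Pc$. Let $F_i(t)$ be the (possibly empty) intersection of $K_t$ with the graph of $\langle p_i,\cdot\rangle+t_i$. At each point of $F_i(t)$, the vector $u_i$ is an outer normal vector of $K_t$. The points of $\partial K_t$ that lie in no $F_i(t)$ belong to $\partial(C+\vv)$. By (\ref{eq1}) and the almost everywhere uniqueness of normal vectors,
$$ \ST(K_t,\cdot)=\sum_{i=1}^m A_i(t)\,\delta_{u_i}\qquad\mbox{with}\qquad A_i(t):=\int_{F_i(t)}\Theta\,\D\Ha^{n-1}. $$
Lemma \ref{L1}(b), with $\psi$ equal to $1$ at $u_i$ and to $0$ at the other $u_k$, shows that $A_i$ is continuous. Hence
$$ T:=\{t\in[1,2]^m:A_i(t)\le a_i\mbox{ for }i=1,\dots,m\} $$
is compact. It contains $(1,\dots,1)$, since the corresponding set is $C+\vv$, whose measure vanishes by (\ref{eq1}). Choose $t\in T$ for which $t_1+\dots+t_m$ is maximal.

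We have $t_k<2$ for each $k$. Indeed, if $t_k=2$, then for $x\in U$,
$$ f_t(x)\ge 2+\langle p_k,x\rangle\ge 2-R\|x\|>1+R\|x\|\ge g(x)+1. $$
The graph of $f_t$ over $U$ is then covered by the sets $F_i(t)$, which gives the contradiction
$$ \sum_{i=1}^m a_i\ge\sum_{i=1}^m A_i(t)\ge\int_U\Theta(x,f_t(x))\,\D x\ge\varepsilon. $$

Now suppose that $A_k(t)<a_k$ for some $k$. Increase $t_k$ slightly, keeping the other coordinates, to obtain $t'\in[1,2]^m$ with $A_k(t')<a_k$. For $i\ne k$, the $i$th hyperplane has not moved, and $K_{t'}\subseteq K_t$. Hence $F_i(t')\subseteq F_i(t)$ and $A_i(t')\le A_i(t)\le a_i$. Thus $t'\in T$, contrary to the choice of $t$. We conclude that $A_k(t)=a_k$ for all $k$.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{sec5}

The finiteness assertion is Lemma \ref{L1}(a). Let $\varphi$ be a finite Borel measure on $\Omega$. Since
$$ \ST(\lambda K,\cdot)=\lambda^{n-1-q}\ST(K,\cdot)\quad\mbox{for }\lambda>0 $$
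and $q\ne n-1$, it suffices to realize some positive multiple of $\varphi$. We may therefore assume that $\varphi(\Omega)<\varepsilon$.

For $j\in\N$, partition $\Omega$ into finitely many nonempty Borel sets of diameter at most $1/j$, and move the $\varphi$-mass of each set to one of its points. The resulting discrete measure $\varphi_j$ has total mass $\varphi(\Omega)<\varepsilon$. By Lemma \ref{L2}, $\varphi_j=\ST(K_j,\cdot)$ for some $K_j\in\Pc$. After passing to a subsequence, we have $K_j\to K\in\Pc$. If $\psi$ is continuous with compact support in $\Omega$, then its uniform continuity and Lemma \ref{L1}(b) give
$$ \int_\Omega\psi\,\D\varphi=\lim_{j\to\infty}\int_\Omega\psi\,\D\varphi_j=\int_\Omega\psi\,\D\ST(K,\cdot). $$
These integrals determine the measures, hence $\ST(K,\cdot)=\varphi$. \hfill$\Box$

\vspace{3mm}

We close with two remarks, which are not needed for the theorem.

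\vspace{2mm}

\noindent{\bf Remark 1.} Undoing the dilatation, we obtain a solution $K$ with
$$ C+2\lambda\vv\subseteq K\subseteq C+\lambda\vv $$
for every $\lambda>0$ with $\lambda^{q-n+1}\varphi(\Omega)<\varepsilon$. Thus every finite measure has infinitely many solutions. They differ from those constructed in \cite{Sch24} for compactly supported measures, for which $C\setminus K$ is bounded.

\vspace{2mm}

\noindent{\bf Remark 2.} The existence statement holds for a real exponent $q$ if and only if $q\ne n-1$.

Let $q<n-1$. Only the majorant (\ref{eq3}) has to be replaced. For compact $\omega\subset\Omega$, there is $\delta>0$ with $\langle y,u\rangle\le-\delta\|y\|$ for all $y\in C$ and $u\in\omega$. If $u\in\omega$ is an outer normal vector of $K\in\Pc$ at $y$, then
$$ -2\le\langle2\vv,u\rangle\le\langle y,u\rangle\le-\delta\|y\|, $$
so that $y$ lies in the compact set $\{y\in C+\vv:\|y\|\le2/\delta\}$. For bounded $\psi$ vanishing outside $\omega$, the integrands in (\ref{eq2}) are therefore bounded and vanish outside a fixed ball, uniformly for $K\in\Pc$. Hence the measures $\ST(K,\cdot)$, $K\in\Pc$, are finite on compact sets, and Lemma \ref{L1}(b) remains true. The rest of the proof is unchanged.

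Let $q=n-1$ and $u\in\Omega$. The integral of $\Theta$ over the compact section $\{y\in C:\langle y,u\rangle=-s\}$ is finite and, by homogeneity, independent of $s>0$. It bounds $\ST(K,\{u\})$ for every $C$-pseudo-cone $K$. Hence $a\delta_u$ is not a $\Theta$-weighted surface area measure if $a$ is large.

\end{document}
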